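# Quadratic total space in polynomial calculus for random 3-CNFs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, with high probability, every Polynomial Calculus with Resolution (PCR) refutation of a random 3-CNF with $n$ variables and $O(n)$ clauses must at some moment hold $\Omega(n)$ distinct monomials, each of degree $\Omega(n)$. The total space needed is therefore $\Theta(n^2)$, over every field. The best previous lower bound was $\Omega(n)$. We also determine, up to constant factors, the space complexity of random $k$-CNFs in resolution and in PCR for all clause densities up to $(n/\ln^2 n)^{k-2}$.

## 1. Introduction

### The model

Fix a field $\mathbb F$ and a set $X$ of $n$ variables. PCR [1] works with polynomials in the *literals* $x,\bar x$, for $x\in X$. A clause is encoded by the monomial that equals 1 exactly when the clause is false. For example, $x\vee\neg y$ becomes $\bar xy$. We assume that no clause mentions a variable twice.

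A *refutation* of a CNF $\varphi$ is a sequence of sets of polynomials, called *configurations*. The first is empty and the last contains $1$. Each step does one of the following:

- downloads a clause of $\varphi$, or a Boolean axiom $x^2-x$ or $x+\bar x-1$;
- adds a linear combination of two stored polynomials, or the product of a stored polynomial and a literal;
- erases some polynomials.

A *semantic* refutation may also replace a configuration by any subset of the ideal it generates. *Monomial space* is the maximum number of distinct monomials in a configuration. *Total space* is the maximum number of variable occurrences in a configuration. Clause space and total space in resolution are defined in the same way.

A *random $k$-CNF of density $\Delta$* consists of $\Delta n$ independent, uniformly random clauses of width $k$. "Whp" means with probability $1-o(1)$.

### Previous results

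For constant density and $k\ge4$, random $k$-CNFs need monomial space $\Omega(n)$ in PCR (Bonacina and Galesi [8]) and total space $\Omega(n^2)$ in resolution (Bonacina, Galesi and Thapen [10]).

For $k=3$, Bonacina, Galesi, Huynh and Wollan [9] proved two bounds: $\Omega(n/\log n)$ monomials in PCR, and $\Omega(n/\log n)$ clauses of width $\Omega(n/\log n)$ in resolution. Bennett, Bonacina, Galesi, Huynh, Molloy and Wollan [6] removed the logarithms. Both papers rely on a Hall-type theorem for clause–variable expansion close to 2. Roberts [16] lowered the expansion needed in that theorem to the optimal value $5/3$.

For arbitrary bounded-width CNFs that need resolution width $w$, total space in resolution is $\Omega(w^2)$ (Bonacina [7]). Monomial space is $\Omega(\sqrt w)$ (Galesi, Kołodziejczyk and Thapen [15]), and it is $\Omega(w)$ after XOR substitution (Filmus, Lauria, Mikša, Nordström and Vinyals [14]).

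For growing density, Ben-Sasson and Galesi [5] proved the clause space bound $\Omega(n\Delta^{-(1+\eta)/(k-2-\eta)})$ for each fixed $0<\eta<1/2$. Beame, Karp, Pitassi and Saks [4] gave tree-like refutations of size $2^{O(n/\Delta^{1/(k-2)})}n^{O(1)}$.

Much less was known about **total space in PCR**. Alekhnovich, Ben-Sasson, Razborov and Wigderson [1] proved quadratic bounds for formulas with wide clauses, such as the set of all $2^n$ clauses of width $n$. The problem of proving such bounds for formulas of small width goes back to their paper. To my knowledge, no bound superlinear in the number of variables was known in PCR for any family of bounded-width CNFs.

### New results

**Theorem 1.** Fix $k\ge3$. Let $2\le\Delta\le(n/\ln^2n)^{k-2}$, and put
$$\lambda=\frac{n}{\Delta^{1/(k-2)}\ln\Delta}.$$
Whp a random $k$-CNF $\varphi$ of density $\Delta$ has the following properties over every field. The implied constants depend only on $k$.

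- **(a)** Every PCR refutation of $\varphi$ has a configuration with $\Omega(\lambda)$ distinct monomials, each of degree $\Omega(\lambda)$.
- **(b)** Every semantic PCR refutation of $\varphi$ has monomial space $\Omega(\lambda)$.
- **(c)** If $\varphi$ is unsatisfiable, which holds whp when $\Delta\ge2^k$, then its minimum clause space and minimum monomial space are $\Theta(\lambda)$. Its minimum total space is $\Theta(\lambda^2)$, both in resolution and in PCR.

For $k=3$ and constant $\Delta$, this contains both lower bounds of [6, 9]. It raises the PCR total space bound from $\Omega(n)$ to the optimal $\Omega(n^2)$. Part (a) cannot hold for semantic refutations, which at constant density can download the whole formula in total space $O(n)$.

The lower bounds follow from a deterministic statement.

**Theorem 2.** Let $0<\varepsilon\le1$ and let $r$ be a positive integer. Suppose that, for every $j\le r$, any $j$ clauses of $\varphi$ together mention at least $(1+\varepsilon)j$ variables. Put $t=\lfloor\varepsilon r/20\rfloor$.

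Then every PCR refutation of $\varphi$ has a configuration with at least $t$ distinct monomials of degree at least $t$. Every semantic PCR refutation has monomial space at least $\frac14\lfloor\varepsilon r/2\rfloor$.

So any expansion factor above 1 suffices. The factor 1 does not. In $x_1\wedge\bigwedge_{i<n}(\neg x_i\vee x_{i+1})\wedge\neg x_n$, any $j\le n$ clauses mention at least $j$ variables, yet constant total space is enough.

The method also turns degree lower bounds into total space lower bounds. Let $F^\oplus$ be obtained from a CNF $F$ by replacing each variable by the XOR of two new variables. Each clause of width $w$ becomes $2^w$ clauses of width $2w$.

**Theorem 3.** Suppose that every PCR refutation of $F$ over $\mathbb F$ has degree at least $\delta$, and put $t=\lfloor\delta/14\rfloor$. Then every PCR refutation of $F^\oplus$ over $\mathbb F$ has a configuration with at least $t$ distinct monomials of degree at least $t$.

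Tseitin formulas on bounded-degree expanders need linear degree in characteristic other than 2 [11]. Over such fields, Theorem 3 gives explicit bounded-width CNFs of size $O(n)$ that need total space $\Omega(n^2)$.

### The method

We combine ideas from the locality lemma of [1] and from the degree method of Alekhnovich and Razborov [2]. The difficulty is that memory may hold arbitrarily many narrow monomials, whereas the locality lemma needs a bound on all monomials.

We keep the memory inside $J+\langle W\rangle$. Here $J$ is a space of local consequences of $\varphi$, and $W$ is a small set of monomials that are easy to set to zero simultaneously. We maintain one such $W$ for *every* small set of variables that must be left untouched. This stronger invariant shows that, modulo $J$, each stored polynomial is a combination of the wide monomials alone. A locality argument then keeps $W$ small.

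Sections 2 and 3 give this argument for an abstract matroid. Sections 4, 5 and 6 prove Theorems 2, 3 and 1, respectively.

## 2. Preliminaries

### Functions and terms

Let $A$ be the algebra of functions $\{0,1\}^X\to\mathbb F$. We view polynomials as elements of $A$ by putting $\bar x=1-x$. The Boolean axioms become $0$.

A *term* is a product of literals on distinct variables. Its *width* is the number of those variables. Clauses are identified with their terms. As a function, a monomial is either zero or a term whose width is at most the degree of the monomial. The *terms of a configuration* are the terms that arise from its monomials in this way.

For a set $W$ of terms and $B\subseteq X$, we use the following notation.

- $V(W)$ is the set of variables occurring in $W$.
- $W[B]=\{w\in W:V(w)\subseteq B\}$.
- $\langle W\rangle$ is the ideal of $A$ generated by $W$.
- $A(B)$ is the algebra of functions that depend only on $B$.

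Put $\chi_W=\prod_{w\in W}(1-w)$. Since $w^2=w$ for every term,
$$1-\chi_W\in\langle W\rangle,\qquad \chi_W\langle W\rangle=0.\tag{1}$$

### Rank

Let $\operatorname{rk}$ be the rank function of a loopless matroid on $X$. That is, $\operatorname{rk}$ is integer-valued, monotone and submodular, with $\operatorname{rk}(\emptyset)=0$ and $\operatorname{rk}(\{x\})=1$ for all $x$.

The *closure* $\operatorname{cl}(B)$ is the largest superset of $B$ with the same rank. A *flat* is a set equal to its closure. The empty set is a flat.

A set $W$ of terms is **$c$-free over $Z\subseteq X$** if
$$\operatorname{rk}(Z\cup V(W'))\ge\operatorname{rk}(Z)+c|W'|\qquad\text{for all }W'\subseteq W.$$
For $c\ge1$ this implies $W[Z]=\emptyset$. A flat $B$ is **$W$-closed** if $W\setminus W[B]$ is 1-free over $B$.

**Lemma 4.** Give each term $w\in W$ a weight $\omega(w)\ge1$, and extend $\omega$ additively to sets. Let $Z\subseteq X$. Among the supersets of $Z$ that minimise
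$$f(B)=\operatorname{rk}(B)-\omega(W[B]),$$
let $B$ be maximal under inclusion. Then $B$ is a flat, and
$$\operatorname{rk}(B\cup V(W'))\ge\operatorname{rk}(B)+\omega(W')\qquad\text{for all }W'\subseteq W\setminus W[B].$$
In particular, $B$ is $W$-closed.

*Proof.* We have $f(\operatorname{cl}(B))\le f(B)$, so $B$ is a flat by maximality. The inequality follows from $f(B\cup V(W'))\ge f(B)$. ∎

The next lemma is our version of the locality lemma of [1].

**Lemma 5 (exchange).** Let $W$ be 2-free over $Z$, and let $U$ be any set of at most $s$ terms. There is a $(W\cup U)$-closed flat $B\supseteq Z$ with $\operatorname{rk}(B)\le\operatorname{rk}(Z)+4s$ such that
$$W^{\rm new}=W[B]\cup(U\setminus U[B])$$
is 2-free over $Z$ and has at most $2s$ elements.

*Proof.* Apply Lemma 4 to $W\cup U$ with weights $\mathbf 1_W+2\cdot\mathbf 1_U$. Put $a=|W[B]|$ and $b=|U[B]|$. Freeness of $W$ and the inequality $f(B)\le f(Z)\le\operatorname{rk}(Z)$ give
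$$\operatorname{rk}(Z)+2a\le\operatorname{rk}(B)\le\operatorname{rk}(Z)+a+2b.$$
Hence $a\le2b$. It follows that $\operatorname{rk}(B)\le\operatorname{rk}(Z)+4s$ and $|W^{\rm new}|\le2b+(s-b)\le2s$.

Now take $W_1\subseteq W[B]$ and $U_1\subseteq U\setminus U[B]$, and put $Y=Z\cup V(W_1)\subseteq B$. By submodularity and Lemma 4,
$$\operatorname{rk}(Y\cup V(U_1))-\operatorname{rk}(Y)\ge\operatorname{rk}(B\cup V(U_1))-\operatorname{rk}(B)\ge2|U_1|.$$
Also $\operatorname{rk}(Y)\ge\operatorname{rk}(Z)+2|W_1|$. Adding these inequalities shows that $W^{\rm new}$ is 2-free over $Z$. ∎

### Leading sets

The functions $x_T=\prod_{x\in T}x$, for $T\subseteq X$, form a basis of $A$. The *support* of $v\in A$ is the family of sets $T$ whose coefficient in $v$ is nonzero. Put
$$A_E=\operatorname{span}\{x_T:\operatorname{rk}(T)\le E\}.$$

Order the flats by rank, breaking ties arbitrarily. Then order all sets $T\subseteq X$ first by $\operatorname{cl}(T)$, next by $|T|$, and finally arbitrarily. In the resulting total order $\prec$, every proper subset of $T$ precedes $T$.

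For $v\ne0$, the *leading set* $\operatorname{ld}(v)$ is the last set in its support. The *leading part* of $v$ is the corresponding summand $c\,x_{\operatorname{ld}(v)}$.

## 3. The main argument

**Definition 6.** Let $s\ge0$ be an integer and put $D=7s+1$. A linear subspace $J\subseteq A_D$ is *$s$-admissible* for $\varphi$ if it has the following three properties.

**(J1)** We have $1\notin J$. Every clause $C\in\varphi$ with $\operatorname{rk}(V(C))\le D$ lies in $J$. For every $x\in X$, we have $x\,(J\cap A_{D-1})\subseteq J$.

The other two properties concern any set $W$ of at most $3s+1$ terms, any $W$-closed flat $B$ of rank at most $D$, and any $v\in A_D\cap(J+\langle W\rangle)$.

**(J2)** Suppose that $W[B]=\emptyset$, $v\neq0$ and $\operatorname{ld}(v)\subseteq B$. Then there is $g\in J$ with the same leading part as $v$, such that each set in the support of $g$ is contained in $B$ or in the closure of a set in the support of $v$.

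**(J3)** If $v\in A(B)$, then $v\in(J\cap A(B))+\langle W[B]\rangle$.

**Proposition 7.** If an $s$-admissible space exists, then every PCR refutation of $\varphi$ has a configuration with more than $s$ terms of width greater than $s$.

*Proof.* Call a term *wide* if its width exceeds $s$. Suppose that every configuration of some refutation has at most $s$ wide terms. Put $J^-=J\cap A_{D-1}$.

Call a configuration $M$ **safe** if for every $Z\subseteq X$ with $\operatorname{rk}(Z)\le3s$ there is a set $W$ of terms, 2-free over $Z$, such that
$$|W|\le2s\quad\text{and}\quad M\subseteq J^-+\langle W\rangle.$$
Call $M$ **weakly safe** if the same holds with $|W|\le2s+1$ and with $J$ in place of $J^-$.

The empty configuration is safe. Steps 1–3 show by induction that every configuration is safe.

**Step 1. The successor of a safe configuration is weakly safe.**

Fix $Z$ and its set $W$. For erasures, linear combinations and Boolean axioms, keep $W$. By (J1), we can also keep $W$ for a multiplication by $x$ or $1-x$, and for the download of a clause $C$ with $\operatorname{rk}(V(C))\le D$.

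Any other clause $C$ satisfies
$$\operatorname{rk}(V(C))\ge7s+2\ge\operatorname{rk}(Z)+2(2s+1).$$
So $W\cup\{C\}$ is 2-free over $Z$, and we use this set.

For the next two steps, let $M$ be a weakly safe configuration of the refutation. Let $U$ be its set of wide terms, so $|U|\le s$.

**Step 2. We have $M\subseteq J^-+\operatorname{span}(U)$.**

Put $h(B)=\operatorname{rk}(B)-2|U[B]|$. Call a set of variables *light* if it is contained in some $B$ with $h(B)\le s$. We use three immediate facts.

- Subsets and closures of light sets are light.
- Sets of size at most $s$ are light.
- Light sets have rank at most $3s$.

Let $L=\operatorname{span}\{x_T:T\text{ light}\}$, so $L\subseteq A_{D-1}$. Let $H$ consist of the terms of $M$ whose variable sets are not light. Then $H\subseteq U$.

Each $p\in M$ can be written as $p=p_0+p_1$, with $p_0\in L$ and $p_1\in\operatorname{span}(H)$. It suffices to prove that $p_0\in J$.

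Suppose not. Then every element of the coset $p_0+(J\cap L)$ is nonzero. Choose an element $v$ of this coset whose leading set $T$ is $\prec$-least. Since $v\in L$, the set $T$ is light.

Apply Lemma 4 to $U$, with all weights 2, over the set $T$. This gives a flat $Z\supseteq T$ that minimises $h$ among the supersets of $T$. As $T$ is light, $h(Z)\le s$. So $Z$ is light, $\operatorname{rk}(Z)\le3s$, and $H[Z]=\emptyset$. By Lemma 4, $H$ is 2-free over $Z$.

Let $W$ be the set that weak safety provides for this $Z$. Any subset of $W\cup H$ has at least half of its elements in $W$, or at least half in $H$. Hence $W\cup H$ is 1-free over $Z$. Also $|W\cup H|\le3s+1$, and
$$v=(v-p_0)+p-p_1\in J+\langle W\cup H\rangle.$$

Apply (J2) to $W\cup H$, $Z$ and $v$. It gives $g\in J$ with the same leading part as $v$ and with only light sets in its support. Then $v-g$ lies in the same coset and has an earlier leading set. This contradicts the choice of $v$.

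**Step 3. $M$ is safe.**

Fix any $Z$ of rank at most $3s$, and take $W$ from weak safety. Let $B$ and $W^{\rm new}$ be given by Lemma 5. Then $\operatorname{rk}(B)\le7s=D-1$.

By Step 2, each $p\in M$ has the form
$$p=j+u+u',\qquad j\in J^-,\quad u\in\operatorname{span}(U[B]),\quad u'\in\operatorname{span}(U\setminus U[B]).$$

Put $W^*=W\cup(U\setminus U[B])$. Then $|W^*|\le3s+1$, the flat $B$ is $W^*$-closed, and $W^*[B]=W[B]$. Moreover,
$$u=p-j-u'\in A(B)\cap(J+\langle W^*\rangle).$$
By (J3),
$$u\in(J\cap A(B))+\langle W[B]\rangle\subseteq J^-+\langle W[B]\rangle.$$
Thus $p\in J^-+\langle W^{\rm new}\rangle$. The set $W^{\rm new}$ does not depend on $p$, has size at most $2s$, and is 2-free over $Z$. So $M$ is safe.

**Conclusion.** The last configuration is safe and contains $1$. Taking $Z=\emptyset$ gives $1\in J+\langle W\rangle$, where $|W|\le 2s$ and $W$ is 2-free over $\emptyset$. Now (J3) with $B=\emptyset$ gives $1\in J$, contradicting (J1). ∎

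## 4. Expanding formulas: proof of Theorem 2

Let $\varphi$ satisfy the hypothesis of Theorem 2, and put $\kappa=\lfloor\varepsilon r/2\rfloor$. We may assume $\kappa\ge1$. Following a standard way of building matroids from submodular functions, define
$$\rho(B)=\min\{|B\cup V(S)|-|S|:S\subseteq\varphi,\ |S|\le r\},\qquad\operatorname{rk}(B)=\min\{\rho(B),\kappa\}.$$

**Lemma 8.** The function $\operatorname{rk}$ is the rank function of a loopless matroid. Every flat $B$ of rank less than $\kappa$ satisfies
$$\operatorname{rk}(B)=|B|-|\varphi[B]|\qquad\text{and}\qquad|\varphi[B]|\le\operatorname{rk}(B)/\varepsilon<r/2.$$

*Proof.* If $S$ attains the minimum defining $\rho(B)$, then expansion gives
$$\varepsilon|S|\le|V(S)|-|S|\le\rho(B).\tag{2}$$
Also $\rho(B)\le|B|$. Hence $\rho(\emptyset)=0$. Further, $\rho(\{x\})=1$, since the value 0 would force $S=\emptyset$ by (2). Monotonicity is clear.

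If $B$ or $B'$ has rank $\kappa$, the submodular inequality for $B,B'$ follows from monotonicity. Otherwise take minimisers $S,S'$ for $B,B'$. By (2), each has size less than $r/2$. Put $Y=B\cup V(S)$ and $Y'=B'\cup V(S')$. Using $S\cup S'$ and $S\cap S'$ in the definition of $\rho$, we get
$$\rho(B\cup B')+\rho(B\cap B')\le|Y\cup Y'|+|Y\cap Y'|-|S|-|S'|=\rho(B)+\rho(B').$$
This proves submodularity.

Finally, let $B$ be a flat of rank less than $\kappa$, with minimiser $S$. Then $\rho(B\cup V(S))\le\rho(B)$, so $V(S)\subseteq B$. Adding another clause of $\varphi[B]$ to $S$ would lower the value, and this is allowed because $|S|<r$. So $S=\varphi[B]$, and (2) finishes the proof. ∎

The next lemma uses matchings to satisfy clauses, as in [5]. We write $q^\sigma$ for the result of applying a substitution $\sigma$ to $q$.

**Lemma 9.** Let $B$ be a $W$-closed flat of rank less than $\kappa$, and let $S\subseteq\varphi$ have size at most $r/2$. There is an assignment $\sigma$ to $X\setminus B$ that sets to zero every term of $S\cup W$ having a variable outside $B$. Consequently,
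$$q\in\langle S\cup W\rangle\quad\Longrightarrow\quad q^\sigma\in A(B)\cap\langle S[B]\cup W[B]\rangle.$$

*Proof.* Take $S'\subseteq S\setminus S[B]$ and $W'\subseteq W\setminus W[B]$. By Lemma 8, the set $\varphi[B]\cup S'$ has size at most $r$. Using it in the definition of $\rho$ gives
$$\operatorname{rk}(B)+|W'|\le\operatorname{rk}(B\cup V(W'))\le|B|+|V(S'\cup W')\setminus B|-|\varphi[B]|-|S'|.$$
By Lemma 8, this says that $|V(S'\cup W')\setminus B|\ge|S'|+|W'|$.

By Hall's theorem, each of the terms in question can be matched to a different one of its variables outside $B$. Set that variable so that the term vanishes. Set the remaining variables outside $B$ arbitrarily. ∎

### An admissible space

Assume $t=\lfloor\varepsilon r/20\rfloor\ge1$, as otherwise the first assertion of Theorem 2 is empty. Put $s=t-1$ and $D=7s+1$. Then
$$D+3s+1=10s+2<\kappa.\tag{3}$$
Define
$$I(B)=A(B)\cap\langle\varphi[B]\rangle,\qquad J=\sum_{B\text{ a flat},\ \operatorname{rk}(B)\le D}I(B).$$
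Clearly $J\subseteq A_D$. The next lemma adapts the local reduction argument of [2].

**Lemma 10.** Let $|W|\le3s+1$ and $0\ne v\in A_D\cap(J+\langle W\rangle)$. Let $B\supseteq\operatorname{ld}(v)$ be a $W$-closed flat of rank less than $\kappa$. Then some $g\in A(B)\cap\langle\varphi[B]\cup W[B]\rangle$ has the same leading part as $v$.

*Proof.* Call $q\in A_D$ *local, with witness $S$*, if $S\subseteq\varphi$, $|S|\le r/2$ and $q\in\langle S\cup W\rangle$. We first observe the following.

(†) Let $q\ne0$ be local with witness $S$, and let $B'\supseteq\operatorname{ld}(q)$ be a $W$-closed flat of rank less than $\kappa$. Then some $q'\in A_D\cap A(B')\cap\langle S[B']\cup W[B']\rangle$ has the same leading part as $q$.

Indeed, take $q'=q^\sigma$ with $\sigma$ from Lemma 9. This substitution fixes $x_T$ when $T\subseteq B'$. It sends any other $x_T$ to $0$ or to $x_{T\cap B'}$, and $T\cap B'\prec T$. So the leading part is unchanged, and $q'\in A_D$.

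By (†), it suffices to show that $\operatorname{ld}(v)$ belongs to the family $\mathcal T$ of leading sets of nonzero local functions.

For each $T\in\mathcal T$, Lemma 4 with unit weights gives a $W$-closed flat $B_T\supseteq T$. Its rank is at most $\operatorname{rk}(T)+|W|$, which is less than $\kappa$ by (3). By (†) and scaling, we can fix
$$g_T\in A_D\cap\langle\varphi[B_T]\cup W\rangle$$
with leading part $x_T$.

We claim that every local function lies in $G=\operatorname{span}\{g_T:T\in\mathcal T\}$. We use induction on the leading set. Let $q$ have witness $S$ and leading part $c\,x_T$. Take $q'$ from (†) with $B'=B_T$, and write
$$q=(q-q')+(q'-c\,g_T)+c\,g_T.$$
The first summand is local with witness $S$. The second is local with witness $\varphi[B_T]$, which is small enough by Lemma 8. Each of these two is zero or has leading set before $T$. The claim follows.

Now write $v=j+w$ with $j\in J$ and $w\in\langle W\rangle$. By the definition of $J$ and Lemma 8, $j$ is a sum of local functions. Also $w=v-j\in A_D$, so $w$ is local with the empty witness. Hence $v\in G$. The functions $g_T$ have distinct leading sets, so $\operatorname{ld}(v)\in\mathcal T$. ∎

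We now check that $J$ is $s$-admissible.

*(J2).* If $W[B]=\emptyset$, then Lemma 10 gives $g\in I(B)\subseteq J\cap A(B)$, as required.

*(J3).* Let $v\in A(B)$ be nonzero, and take $g$ from Lemma 10. By (1), $\chi_{W[B]}\,g\in I(B)$, and therefore $g\in I(B)+\langle W[B]\rangle$. So $v-g$ again lies in $A(B)\cap(J+\langle W\rangle)$, and it is zero or has an earlier leading set. By induction,
$$v\in I(B)+\langle W[B]\rangle.\tag{4}$$

*(J1).* Expansion excludes the empty clause, so $I(\emptyset)=0$. Thus (4) with $B=W=\emptyset$ shows that $1\notin J$. A clause $C$ with $\operatorname{rk}(V(C))\le D$ lies in $I(\operatorname{cl}(V(C)))\subseteq J$.

Finally, let $v\in J\cap A_{D-1}$. Repeatedly apply Lemma 10 with $W=\emptyset$ and $B$ the closure of the current leading set, subtracting $g$ each time. This writes $v$ as a sum of elements of spaces $I(B)$ with $\operatorname{rk}(B)\le D-1$. For these flats, $x\,I(B)\subseteq I(\operatorname{cl}(B\cup\{x\}))\subseteq J$.

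Proposition 7 now gives the first assertion of Theorem 2.

### Semantic refutations

Suppose that a semantic refutation has monomial space $s$, where now $s$ is any integer with $4s<\kappa$. We show by induction that each configuration lies in an ideal $\langle\varphi[B]\cup W\rangle$, where $B$ is a flat of rank at most $4s$ and $W$ is 2-free over $\emptyset$. Initially $B=W=\emptyset$.

The next configuration $M$ lies in $\langle S\cup W\rangle$, where $S$ consists of $\varphi[B]$ and at most one more clause. By Lemma 8,
$$|S|\le4s/\varepsilon+1\le\kappa/\varepsilon\le r/2.$$
Let $U$ be the set of all terms of $M$. Lemma 5 with $Z=\emptyset$ gives a flat $B'$ of rank at most $4s$ and a set $W^{\rm new}$. Take $\sigma$ from Lemma 9 for $B'$, $S$ and $W\cup U$.

Write $p\in M$ as $u+u'$, with $u\in\operatorname{span}(U[B'])$ and $u'\in\operatorname{span}(U\setminus U[B'])$. Since $p\in\langle S\cup W\rangle$, we have
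$$u=p^\sigma\in\langle\varphi[B']\cup W[B']\rangle.$$
Hence $p\in\langle\varphi[B']\cup W^{\rm new}\rangle$, which completes the induction.

By Lemma 9 for the flat $\emptyset$, the terms of $\varphi[B]\cup W$ always have a common zero. So no configuration contains $1$, a contradiction. This proves Theorem 2. ∎

## 5. XOR substitution: proof of Theorem 3

Let $F$ have variables $y_1,\dots,y_N$. Put $X=\{x_i,x_i':i\le N\}$, and regard $y_i=x_i\oplus x_i'$ as an element of $A$. Let $\operatorname{rk}(B)$ be the number of pairs $\{x_i,x_i'\}$ that meet $B$. The flats are the unions of pairs.

For $P,Q\subseteq[N]$, write $y_P=\prod_{i\in P}y_i$ and $x_Q=\prod_{i\in Q}x_i$. The products $y_Px_Q$ form a basis of $A$. Those with $|P\cup Q|\le E$ span $A_E$.

Assume $t\ge1$, and put $s=t-1$ and $D=7s+1$. Then $2D<\delta$. Let $K$ be the space of functions of $y$ given by polynomials derivable from $F$ in degree at most $2D$. Multilinearisation does not increase the degree of a derivation. So $1\notin K$, and $y_if\in K$ whenever $f\in K$ has multilinear degree less than $2D$. Put
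$$\widehat K=\bigoplus_QK\,x_Q,\qquad J=\widehat K\cap A_D.$$
Each element of $J$ has the form $\sum_{|Q|\le D}f_Qx_Q$, with $f_Q\in K$ of degree at most $D$. The multiplication property of $K$ gives
$$f_Q\,A_D\subseteq\widehat K,\qquad\text{and hence}\qquad J\cdot A_D\subseteq\widehat K.\tag{5}$$

*(J1).* We have $1\notin J$ because $1\notin K$. A clause of $F^\oplus$ of rank at most $D$ is the product of a clause of $F$ of width at most $D$ and a term in the corresponding variables $x_i$. So it lies in $J$. The multiplication property follows from (5), since multiplying by a variable maps $A_{D-1}$ into $A_D$.

Now let $W$, $B$ and $v$ be as in Definition 6. Write $v=j+w$ with $j\in J$ and $w\in\langle W\rangle$. By 1-freeness and Hall's theorem, we can choose one literal from each term of $W\setminus W[B]$ so that the chosen literals lie in distinct pairs outside $B$.

Let $\sigma$ reset each of these pairs to the unique value that makes the chosen literal zero and preserves $y_i$. Then $q\mapsto q^\sigma$ is an algebra homomorphism with three properties.

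- It fixes $A(B)$ and every $y_i$.
- It sends every term of $W\setminus W[B]$ to zero.
- It maps $A(B')$ into itself for every flat $B'$, and hence maps $A_D$ into itself.

Since $(f_Qx_Q)^\sigma=f_Q\,x_Q^\sigma$, it follows from (5) that $J^\sigma\subseteq J$.

*(J2).* If $W[B]=\emptyset$, take $g=v^\sigma=j^\sigma\in J$. Let $T=\operatorname{ld}(v)\subseteq B$, and let $T'$ be in the support of $v$. We have $x_{T'}^\sigma\in A(\operatorname{cl}(T'))$, which gives the condition on the support of $g$.

If $T'\subseteq B$, then $x_{T'}$ is fixed. Otherwise $\operatorname{cl}(T')\ne\operatorname{cl}(T)$, so $\operatorname{cl}(T')$ is an earlier flat, and all its subsets precede $T$. Thus $g$ and $v$ have the same leading part.

*(J3).* If $v\in A(B)$, then $v=v^\sigma=j^\sigma+w^\sigma$ with $w^\sigma\in\langle W[B]\rangle$. Put $\chi=\chi_{W[B]}\in A(B)\subseteq A_D$. By (1) and (5),
$$\chi v=\chi j^\sigma\in\widehat K\cap A(B)=J\cap A(B),\qquad(1-\chi)v\in\langle W[B]\rangle.$$

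So $J$ is $s$-admissible, and Proposition 7 proves Theorem 3. ∎

## 6. Random formulas: proof of Theorem 1

Put $\Lambda=\Delta^{1/(k-2)}$ and $m=n/\Lambda$. Then $m\ge\ln^2n$, and $\lambda=m/\ln\Delta=\Omega(\ln n)$.

### Lower bounds

**Lemma 11.** Put $\gamma=1/(32e^8)$. Whp $\varphi$ satisfies the hypothesis of Theorem 2 with $\varepsilon=1/(2+\ln\Lambda)$ and $r=\lfloor\gamma m\rfloor$.

*Proof.* Fix $1\le j\le r$ and put $u=\lfloor(1+\varepsilon)j\rfloor\le2j$. The probability that some $j$ clauses lie within some $u$ variables is at most
$$\Big(\frac{e\Delta n}{j}\Big)^j\Big(\frac{en}{u}\Big)^u\Big(\frac un\Big)^{kj}\le\Big[2e^3\Delta\Big(\frac{2j}{n}\Big)^{k-2-\varepsilon}\Big]^j=\Big[2e^3\Lambda^\varepsilon\Big(\frac{2j}{m}\Big)^{k-2-\varepsilon}\Big]^j.$$
We have $\Lambda^\varepsilon\le e$ and $k-2-\varepsilon\ge1/2$. So the last bracket is at most $\frac12\sqrt{j/(\gamma m)}$. The sum over $j$ is therefore at most $(\gamma m)^{-1/2}\sum_j\sqrt j\,2^{-j}=o(1)$. ∎

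Since $\varepsilon r=\Omega(\lambda)$, Theorem 2 gives parts (a) and (b).

### A matching upper bound

A *decision tree for $\varphi$* queries the variables of an unknown assignment until it finds a falsified clause.

**Proposition 12.** Whp, if $\varphi$ is unsatisfiable, it has a decision tree of depth $O(\lambda)$.

The proof adapts the doubling and path-growing argument that Feige, Krivelevich and Reichman [13] used for contagious sets in random graphs.

*Proof.* If $\Lambda$ is below any given constant, the trivial tree of depth $n$ suffices. So assume that $\Lambda$ exceeds a sufficiently large constant depending on $k$. Write $\log$ for $\log_2$.

**Setup.** View $\varphi$ as the first $\Delta n$ clauses of an infinite random sequence. Let $\varphi'$ be the initial segment whose length is an independent Poisson variable with mean $\Delta n/2$. Whp $\varphi'\subseteq\varphi$. Each possible clause is absent from $\varphi'$ independently, with probability at most $\exp(-1/(2^{k+1}nm^{k-2}))$.

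Let $\alpha$ be an assignment to $a\ge k$ variables. Call a 2-clause on the other variables *$\alpha$-available* if $\varphi'$ contains an extension of it by $k-2$ literals falsified by $\alpha$. There are $\binom a{k-2}\ge(a/k)^{k-2}$ possible extensions. So, for fixed $\alpha$, the 2-clauses are unavailable independently, each with probability at most
$$\exp\Big(-\frac{20}{n}\Big(\frac a{bm}\Big)^{k-2}\Big),\tag{6}$$
where $b\ge1$ is a constant depending only on $k$.

Let $G_\alpha$ be the digraph on the unassigned variables that has an arc $y\to z$ when $\neg y\vee z$ is $\alpha$-available.

Put $a_i=2^i\lceil m/\log\Lambda\rceil$, and let $\ell$ be the first index with $a_\ell\ge bm$. Then $a_0\ge k$ for large $n$, $a_\ell<2bm\le n/2$, and $\ell=O(\log\log\Lambda)$. For $i<\ell$ put
$$L_i=\Big\lfloor\frac{\log\Lambda}{4k(\ell-i)}\Big\rfloor\ge1.$$

We claim that the following hold whp.

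- **(A)** For every $\alpha$ on $a_\ell$ variables, the set of $\alpha$-available 2-clauses is unsatisfiable.
- **(B)** For every $i<\ell$ and every $\alpha$ on $a_i$ variables, $G_\alpha$ has $a_i$ vertex-disjoint directed paths, each with $2L_i$ arcs.

**Proof of (A).** A completion of $\alpha$ falsifies $\binom{n-a_\ell}2\ge n^2/10$ of the possible 2-clauses. By (6), all of these are unavailable with probability at most $e^{-2n}$. There are at most $4^n$ pairs consisting of $\alpha$ and a completion, and $4^ne^{-2n}=o(1)$.

**Proof of (B).** Fix $i$ and $\alpha$, and run $\lfloor n/(4\log\Lambda)\rfloor$ trials. A trial starts at an unvisited vertex and repeatedly follows an arc to an unvisited vertex. It succeeds after $2L_i$ steps, and fails if it gets stuck earlier.

Each trial visits at most $2L_i+1\le\log\Lambda$ vertices, so at least $n/4$ vertices always remain unvisited. The arcs leaving a vertex are examined only when that vertex is visited.

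Put $\zeta=(a_i/(bm))^{k-2}$, so that $2^{-(k-2)(\ell-i)}\le\zeta\le1$. By (6), conditionally on the past, each step is possible with probability at least
$$1-e^{-5\zeta}\ge\zeta/2\ge2^{-k(\ell-i)}.$$
So each trial succeeds with conditional probability at least $\Lambda^{-1/2}$.

The number of successes therefore dominates a binomial variable with mean at least $m\Lambda^{1/3}\ge2bm$. By Chernoff's bound, it is less than $bm$ with probability at most $\exp(-m\Lambda^{1/3}/8)$. There are at most $(2e\Lambda)^{bm}$ partial assignments on at most $bm$ variables. Since $a_i<bm$ and $\Lambda$ is large, (B) fails with probability at most $e^{-m}$.

Now assume (A), (B) and $\varphi'\subseteq\varphi$. Let $\beta$ be the unknown assignment. The tree has two phases.

**Prediction phase.** Query $a_0$ variables, and let $\alpha_0$ record their values. In stage $i=0,\dots,\ell-1$, choose $\lceil a_i/L_i\rceil$ of the paths in $G_{\alpha_i}$ given by (B), and query the middle vertex of each.

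If the answer is 1, predict the value 1 for the $L_i$ later vertices of that path. If it is 0, predict 0 for the $L_i$ earlier vertices. Obtain $\alpha_{i+1}$ by adding exactly $a_i$ of these predictions to $\alpha_i$. Thus $\alpha_{i+1}$ assigns $a_{i+1}$ variables.

The number of queries in this phase is at most
$$a_0+\ell+\sum_{j=1}^{\ell}2bm\,2^{-j}\cdot\frac{8kj}{\log\Lambda}=O\Big(\frac m{\log\Lambda}+\ell\Big).$$

**Checking phase.** An unsatisfiable 2-CNF has a variable $z$ with implication paths from $z$ to $\neg z$ and from $\neg z$ to $z$ [3]. Apply this to the $\alpha_\ell$-available clauses, using (A), and query $z$. One of the two paths now leads from a true literal to a false one. Binary search along it finds, with $O(\log n)$ queries, an $\alpha_\ell$-available 2-clause falsified by $\beta$.

Whenever we have an $\alpha_i$-available 2-clause falsified by $\beta$, we query the other $k-2$ variables of a clause of $\varphi'$ that witnesses its availability. If that clause is falsified, we stop.

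Otherwise $\beta$ disagrees with a prediction made in some stage $i'<i$. On the path that produced this prediction, the mispredicted vertex and the middle vertex give a vertex of value 1 preceding a vertex of value 0. Binary search between them takes $O(\log\log\Lambda)$ queries. It finds an $\alpha_{i'}$-available 2-clause falsified by $\beta$, and we repeat.

The index decreases each time. So this phase ends with a falsified clause after $O(\log n+(\log\log\Lambda)^2)$ queries. The total depth is $O(m/\log\Lambda+\log n)=O(\lambda)$. ∎

### Proof of part (c)

For $\Delta\ge2^k$, the expected number of satisfying assignments is $2^n(1-2^{-k})^{\Delta n}\le(2/e)^n$. So $\varphi$ is unsatisfiable whp.

A decision tree of depth $h$ gives a tree-like resolution refutation of depth and width at most $h$. Evaluating it depth-first keeps at most $h+2$ clauses in memory [12]. Its total space is therefore $O(h^2)$.

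PCR simulates resolution by storing one monomial per clause, together with $O(1)$ extra monomial occurrences [1]. To resolve on $x$, multiply the two premises, one literal at a time, up to $wx$ and $w\bar x$, where $w$ is the term of the resolvent. Then add them and subtract $w(x+\bar x-1)$. Intermediate results are erased, and the degree exceeds the width by at most one.

With Proposition 12, this gives all the upper bounds in (c). The lower bounds for PCR follow from (a). Applying (a) to the simulation of an arbitrary resolution refutation shows that the latter holds $\Omega(\lambda)$ clauses of width $\Omega(\lambda)$ at some moment. This gives the lower bounds for resolution and completes the proof of Theorem 1. ∎
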